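# A short proof of the absence of vortices for attractive Bose gases in a rotating anharmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Li and Luo proved that ground states of an attractive Bose gas in a rotating quadratic-plus-quartic trap have no vortices in a disc of radius of order $(a^*-a)^{-(1-6\beta)/20}$ near the collapse threshold $a^*$. Their proof rests on a high-order expansion of the ground state. We give a short proof that uses no expansion and no linearized operator. It needs only uniform convergence to the soliton, with no rate, and a maximum principle with one explicit barrier. The same barrier also improves the exponent to $(1-6\beta)/12$.

## 1. Introduction

Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$ in $\mathbb R^2$, and let $a^*=\|Q\|_2^2$. Write $y^\perp=(-y_2,y_1)$. Up to an additive constant, the Gross–Pitaevskii energy in the trap $\frac{3\Omega^2}{4}(|y|^2+\frac16|y|^4)$ rotating at velocity $\Omega$ is
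$$
F(u)=\int|(\nabla-i\Omega y^\perp)u|^2+\frac{\Omega^2}{8}\int(|y|^2-1)^2|u|^2-\frac a2\int|u|^4 .
$$
A *ground state* is a minimizer of $F$ among all $u\in H^1(\mathbb R^2;\mathbb C)$ with $|y|^2u\in L^2$ and $\|u\|_2=1$. Ground states exist for $0<a<a^*$ [8]. A *vortex* is a zero of $u$. Throughout,
$$
\Omega=C_0(a^*-a)^{-\beta},\qquad C_0>0,\quad 0\le\beta<\tfrac16 .
$$

**Theorem 1** (Guo–Li–Luo [6, Theorem 1.1]). *There is an absolute constant $c>0$ with the following property. For each $C_0$ and $\beta$ there is $a_0<a^*$ such that, for $a_0<a<a^*$, no ground state vanishes at any point of the disc*
$$
|y|\le c\,C_0^{-3/10}(a^*-a)^{-\frac{1-6\beta}{20}} .
$$

The dependence on $C_0$ is left implicit in [6].

### Previous work

To my knowledge, Theorem 1 is the best known result in this regime, and the proof in [6] is the only one. That proof establishes, in turn:

1. sharp energy asymptotics, the exact blow-up rate, uniform exponential decay, and uniqueness of the maximum point;
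2. refined estimates of the real and imaginary parts, using the kernels of $-\Delta+1-Q^2$ and $-\Delta+1-3Q^2$;
3. an expansion of the position of the maximum point;
4. an expansion of the rescaled ground state with three correctors;
5. a comparison with three barriers in an exterior domain.

The expansion method comes from Guo's work on anisotropic harmonic traps [5]. For the isotropic harmonic trap, Guo, Luo and Yang [8] excluded vortices in the whole plane. For a ring-shaped potential and fixed $\Omega$, Guo, Li, Luo and Peng [7] proved uniqueness and axial symmetry of concentrating solutions, and left open the absence of vortices in the whole plane. Correggi, Guo and Luo [2] study $F$ in a different regime, where $\Omega\to\infty$ and $a$ stays away from $a^*$.

### What is new

We prove Theorem 1 from classical facts alone. The key is Lemma 3: a solution that is uniformly within a *fixed* small constant of $Q$ is close to $Q$ in *relative* terms on a very large disc. No rate of convergence and no a priori decay rate are required. Steps 2–4 above therefore disappear, and step 1 reduces to a short compactness argument (Lemma 4).

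The proof of Theorem 1 ends in Section 5. Section 6 is a supplement, in which the same two lemmas give a larger disc.

**Theorem 2.** *Theorem 1 holds for the disc $|y|\le c\,C_0^{-1/2}(a^*-a)^{-\frac{1-6\beta}{12}}$.*

Several ingredients are borrowed. The trial state and the blow-up scheme follow [9, 12, 6]. Rescaling by the Lagrange multiplier is used in [6], and applying a Kato-type inequality to the difference from $Q$ comes from [5, 6]. Taking concave functions of a positive supersolution is a classical device, familiar from Agmon's decay estimates.

## 2. Classical tools

The letter $C$ denotes absolute constants. Along a sequence $a_n\uparrow a^*$ we omit the index $n$, and inequalities are asserted for all large $n$.

**The soliton** [3, 11]. The function $Q$ is smooth and strictly decreasing in $|x|$, and
$$
C^{-1}e^{-2|x|}\le Q(x)\le Ce^{-|x|}. \tag{1}
$$

**Minimal mass.** The sharp Gagliardo–Nirenberg inequality [14, 11] states that
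$$
\|w\|_4^4\le \frac2{a^*}\|\nabla w\|_2^2\|w\|_2^2\qquad\text{for } w\in H^1(\mathbb R^2;\mathbb C),
$$
with equality only for $w=\zeta Q(\lambda(\cdot-x_0))$, where $\zeta\in\mathbb C$, $\lambda>0$ and $x_0\in\mathbb R^2$. Every $H^1$ solution of $-\Delta w+w=|w|^2w$, including $Q$, satisfies the Pohozaev identities $\|\nabla w\|_2^2=\|w\|_2^2=\frac12\|w\|_4^4$ [1, Lemma 8.1.2]. Inserting them in the inequality gives:

> **(M)** A nonzero $H^1$ solution of $-\Delta w+w=|w|^2w$ with $\|w\|_2^2\le a^*$ has the form $e^{i\alpha}Q(\cdot-x_0)$.

**The diamagnetic and Kato inequalities.** For $b\ge0$ and a smooth function $W\ge0$, put
$$
D=\nabla-ibx^\perp,\qquad H=-D^2+1+W,\qquad H_0=-\Delta+1+W .
$$
With $\partial_\theta=x^\perp\cdot\nabla$, we have
$$
H=H_0+2ib\,\partial_\theta+b^2|x|^2. \tag{2}
$$
Let $w$ be smooth. The diamagnetic inequality [13, Theorem 7.21] is $|\nabla|w||\le|Dw|$. Kato's inequality [10] gives
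$$
H_0|w|\le|Hw| \tag{3}
$$
in distributions, and pointwise where $w\ne0$.

Let $G$ be the convolution kernel of $(-\Delta+1)^{-1}$. It is positive and radial, lies in $L^2$, and has integral $1$. Dropping $W|w|\ge0$ in (3) and convolving with $G$, we obtain
$$
|w|\le G*|Hw|\qquad\text{if } w,\,Hw\in L^2. \tag{4}
$$

## 3. The comparison lemma

Set $M=1+Q(0)$ and $\gamma=1/(96M^2)$. For Theorem 1 we need the following lemma only with $\phi=Q$.

**Lemma 3.** *Let $v$ be a smooth solution of $Hv=|v|^2v$ that tends to zero at infinity. Let $\phi$ be smooth, with $0<\phi\le Q$ and $H_0\phi\ge0$. Suppose that, for some $0<\kappa\le\frac12$,*
$$
|v-\phi|\le\gamma\quad\text{and}\quad |H\phi-\phi^3|\le\gamma\,(\phi^2+\kappa\phi^{1-\kappa})\qquad\text{in }\mathbb R^2. \tag{5}
$$
*Then $|v-\phi|\le\frac14\phi^{1-\kappa}$ in $\mathbb R^2$. In particular, $v\neq0$ wherever $\phi^{-\kappa}<4$.*

*Proof.* Let $f=|v-\phi|$. Since $2\phi f^2\le\phi^2f+f^3$ and $f\le\gamma$,
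$$
\big||v|^2v-\phi^3\big|\le3\phi^2f+3\phi f^2+f^3\le5\gamma\phi^2+3f^3 .
$$
Hence (3) and (5) give, wherever $f>0$,
$$
H_0f-3f^3\le6\gamma\phi^2+\gamma\kappa\phi^{1-\kappa}. \tag{6}
$$

Our barrier is
$$
\Phi=\tfrac14\Psi^{1-\kappa},\qquad\text{where }\ \Psi=\frac{\phi}{1+\phi}.
$$
Thus $\Phi=h(\phi)$, where $h$ is increasing and concave, and $\phi h'(\phi)=(1-\kappa)(1-\Psi)\Phi$. From $\Delta\phi\le(1+W)\phi$ we get $\Delta\Phi\le(1+W)\phi h'(\phi)$, and so
$$
H_0\Phi\ge(1+W)\big(\kappa+(1-\kappa)\Psi\big)\Phi\ge\big(\kappa+\tfrac12\Psi\big)\Phi .
$$
We have $\phi/M\le\Psi<1$. In particular $3\Phi^2=\frac3{16}\Psi^{2-2\kappa}\le\frac14\Psi$. Therefore
$$
H_0\Phi-3\Phi^3\ge\tfrac14\Psi\Phi+\kappa\Phi
\ge\frac{\phi^2}{16M^2}+\frac{\kappa\phi^{1-\kappa}}{4M}
\ge6\gamma\phi^2+\gamma\kappa\phi^{1-\kappa}. \tag{7}
$$

Suppose that $f-\Phi$ is positive somewhere. It tends to zero at infinity, so it attains a positive maximum. At that point $0<\Phi<f\le\gamma$ and $\Delta(f-\Phi)\le0$. Subtracting (7) from (6) there gives
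$$
f-\Phi\le H_0(f-\Phi)\le3(f^3-\Phi^3)\le9\gamma^2(f-\Phi),
$$
which is impossible. Hence $f\le\Phi\le\frac14\phi^{1-\kappa}$. ∎

## 4. Convergence to the soliton

Put
$$
\ell=(a^*-a)^{1/4}\Omega^{-1/2},\qquad s=\Omega^2\ell=C_0^{3/2}(a^*-a)^{\frac{1-6\beta}{4}} .
$$
As $a\uparrow a^*$, the quantities $\ell$, $s$ and $\Omega^2\ell^2=s\ell$ all tend to zero. The radii in Theorems 1 and 2 are $cs^{-1/5}$ and $cs^{-1/3}$.

**Lemma 4.** *Consider any sequence of ground states $u$ with $a\uparrow a^*$. Along a subsequence, and after multiplying $u$ by a constant phase, there are $0<\varepsilon\le C\ell$ and $z\in\mathbb R^2$ with $|z|\le2$ such that*
$$
v(x)=\sqrt a\,\varepsilon\,u(z+\varepsilon x)\,e^{-i\varepsilon\Omega z^\perp\cdot x} \tag{8}
$$
*satisfies $\|v-Q\|_\infty\to0$. Each $v$ is smooth, tends to zero at infinity, and solves*
$$
Hv=|v|^2v,\qquad\text{with}\quad b=\Omega\varepsilon^2,\quad W(x)=\frac{\Omega^2\varepsilon^2}{8}\big(|z+\varepsilon x|^2-1\big)^2. \tag{9}
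$$

*Proof.* **Step 1: the length scale.** Write
$$
T=\|(\nabla-i\Omega y^\perp)u\|_2^2,\qquad \sigma=\|(|y|^2-1)u\|_2 .
$$
Fix a unit vector $p$ and test $F$ with $(a^*\ell^2)^{-1/2}Q((y-p)/\ell)\,e^{i\Omega p^\perp\cdot y}$. The Pohozaev identities and $a^*-a=\Omega^2\ell^4$ give
$$
F(u)\le\frac{a^*-a}{a^*\ell^2}+\frac{\Omega^2\ell^2}{a^*}\int\Big(|x|^2+\tfrac18\big(2p\cdot x+\ell|x|^2\big)^2\Big)Q^2\,dx\le C\Omega^2\ell^2 .
$$
The diamagnetic and Gagliardo–Nirenberg inequalities give $\frac a2\|u\|_4^4\le T$. Thus
$$
0\le\tfrac18\Omega^2\sigma^2\le F(u)\le C\Omega^2\ell^2\to0,\qquad\text{and so}\quad \sigma\le C\ell. \tag{10}
$$

We bound $T$ from below by an uncertainty principle. The Lipschitz vector field $X=(|y|^2-1)\,y/\max(1,|y|^2)$ has divergence $4|y|^2-2$ inside the unit disc and $2$ outside. Hence $|X|\le\big||y|^2-1\big|$ and $\operatorname{div}X\ge2-4\big||y|^2-1\big|$. By the Cauchy–Schwarz and diamagnetic inequalities,
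$$
2-4\sigma\le\int|u|^2\operatorname{div}X=-2\int|u|\,X\cdot\nabla|u|\le2\sigma\sqrt T .
$$
Therefore $T\ge1/(C\ell^2)\to\infty$.

The Euler–Lagrange equation is
$$
-(\nabla-i\Omega y^\perp)^2u+\tfrac18\Omega^2(|y|^2-1)^2u-a|u|^2u=\mu u ,
$$
and $u$ is smooth by elliptic regularity. Testing with $\bar u$ and using (10), we find
$$
-\mu=T+\tfrac18\Omega^2\sigma^2-2F(u)=T+o(1).
$$
Define $\varepsilon=(-\mu)^{-1/2}$. Then $\varepsilon\le C\ell$ and $\varepsilon^2T\to1$. In particular, $\Omega\varepsilon\to0$ and $b\to0$.

**Step 2: a nonzero limit.** For any $z$, the function (8) solves (9), with $\|v\|_2^2=a$ and $\|Dv\|_2^2=a\varepsilon^2T\le C$. So $|v|$ is bounded in $H^1$, and hence in $L^q$ for each $2\le q<\infty$. By (4),
$$
|v|\le G*|v|^3. \tag{11}
$$
The right side is a convolution of two $L^2$ functions, so $v$ is bounded and tends to zero at infinity. We can thus choose $z$ to be a maximum point of $|u|$. By (11), $\|v\|_\infty\le\|v\|_\infty^3$, so $|v(0)|=\|v\|_\infty\ge1$.

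Since $b\to0$, we have $\|\nabla v\|_{L^2(B)}\le\|Dv\|_2+o(1)$ on each fixed ball $B$. Along a subsequence, therefore, $v\to v_\infty$ weakly in $H^1_{\rm loc}$ and almost everywhere, where $v_\infty\in H^1(\mathbb R^2)$ and $\|v_\infty\|_2^2\le a^*$. The functions $v$, $|v|^3$ and $|v|^2v$ are bounded in $L^2$, so they converge weakly in $L^2$ to their pointwise limits. Now (11) at $x=0$ yields
$$
\max\{1,\|v_\infty\|_\infty\}\le\liminf|v(0)|\le\int G\,|v_\infty|^3. \tag{12}
$$
In particular, $v_\infty\ne0$.

**Step 3: identification of the limit.** By (10),
$$
\int(|z+\varepsilon x|^2-1)^2|v|^2\,dx=a\sigma^2\to0 .
$$
Since $v_\infty\neq0$, Fatou's lemma forces $|z|\to1$. Thus $|z|\le2$, and
$$
P:=b^2|x|^2+W\le C\Omega^2\varepsilon^2(1+\varepsilon|x|)^4. \tag{13}
$$
So $P\to0$ locally uniformly and $\|PQ\|_2\to0$.

Passing to the limit in (9) gives $-\Delta v_\infty+v_\infty=|v_\infty|^2v_\infty$. By (M), after a constant change of phase, $v_\infty=Q(\cdot-x_0)$. Since $G*Q^3=Q$, inequality (12) gives $Q(0)\le Q(x_0)$. Hence $x_0=0$.

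Finally, $\|v\|_2\to\|Q\|_2$, so $v\to Q$ strongly in $L^2$, and by interpolation in $L^6$. As $Q$ is radial, (2) gives $HQ=Q^3+PQ$. By (4),
$$
\|v-Q\|_\infty\le\|G\|_2\,\big\||v|^2v-Q^3-PQ\big\|_2\to0 . \qquad∎
$$

## 5. Proof of Theorem 1

Let $R=cs^{-1/5}$, where $c$ is an absolute constant fixed below. Note that $R\to\infty$. If the theorem fails, there is a sequence of ground states with $a\uparrow a^*$, each having a zero in $|y|\le R$. Apply Lemma 4. Since $|z|\le2\le R$, each $v$ has a zero in $|x|\le2R/\varepsilon$.

We apply Lemma 3 with
$$
\phi=Q,\qquad\kappa=\frac{\varepsilon}{4R}\to0 .
$$
We have $H_0Q=Q^3+WQ\ge0$, and $|v-Q|\le\gamma$ by Lemma 4. It remains to check the second condition in (5). By (1), for $0\le j\le4$,
$$
(1+\varepsilon|x|)^j\le CR^j(1+\kappa|x|)^j\le CR^je^{\kappa|x|}\le CR^jQ^{-\kappa}\qquad\text{in }\mathbb R^2. \tag{14}
$$
Also $\Omega^2\varepsilon^2=4\Omega^2\varepsilon R\kappa\le CsR\kappa$. Hence (13) and (14) give
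$$
|HQ-Q^3|=PQ\le CsR^5\,\kappa\,Q^{1-\kappa}=Cc^5\,\kappa\,Q^{1-\kappa}.
$$
Fix $c$ so that $Cc^5\le\gamma$. Lemma 3 then shows that $v\ne0$ wherever $Q^{-\kappa}<4$. On the disc $|x|\le2R/\varepsilon=1/(2\kappa)$, however, (1) gives
$$
Q^{-\kappa}\le C^\kappa e^{2\kappa|x|}\le C^\kappa e<4 .
$$
So $v$ has no zero in this disc, a contradiction. ∎

## 6. Supplement: proof of Theorem 2

The exponent in Theorem 1 comes from treating $WQ$ as an error. We now build $W$ into the comparison function.

Let $R=cs^{-1/3}$ with $0<c\le1$, and take a sequence as in Lemma 4. As before, it suffices to show that $v\ne0$ on $|x|\le2R/\varepsilon$. Since $\varepsilon\le C\ell$ and $\Omega R\to\infty$,
$$
\Omega^2\varepsilon R^3\le Cc^3,\qquad \Omega\varepsilon R^2\to0. \tag{15}
$$

**The comparison function.** Let $\tau=\gamma/12$. Fix a smooth radial function $0\le\chi\le1$ that equals $1$ where $Q\ge2\tau$ and $0$ where $Q\le\tau$. Put $g=\chi Q^3$. The equation for $Q$ gives $Q(0)\ge1$, so $g\not\equiv0$. The equation
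$$
H_0\phi=g
$$
has the subsolution $0$ and the supersolution $Q$. It therefore has a smooth solution with $0\le\phi\le Q$, and $\phi>0$ by the strong maximum principle. By (4) with $b=0$,
$$
0\le Q-\phi\le G*(Q^3-g+WQ)\le8\tau^3+\|G\|_2\|WQ\|_2\le9\tau^3 .
$$
In particular, $|v-\phi|\le9\tau^3+o(1)\le\gamma$.

Where $Q\ge\tau$, we have $\phi\ge Q/2$ and
$$
|g-\phi^3|\le(Q^3-g)+(Q^3-\phi^3)\le(2\tau+27\tau^3)Q^2\le12\tau\phi^2 .
$$
Where $Q<\tau$, we have $|g-\phi^3|=\phi^3\le\tau\phi^2$. Thus
$$
|H_0\phi-\phi^3|\le\gamma\phi^2\qquad\text{in }\mathbb R^2. \tag{16}
$$

**The choice of $\kappa$.** On $|x|\le3R/\varepsilon$, (13) and (15) give $W\le C(\Omega\varepsilon R^2)^2\le1$. Also $0\le g\le2Q(0)^2\phi$. Hence $|\Delta\phi|\le C\phi$ on this disc. Since $\phi(0)\ge\frac12$, Harnack's inequality [4, Theorem 8.20] along a chain of unit discs gives an absolute constant $K\ge1$ such that
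$$
\phi(x)\ge e^{-K(1+|x|)}\qquad\text{for }|x|\le2R/\varepsilon .
$$
Set $\kappa=\varepsilon/(2KR)\to0$. Then
$$
\phi^{-\kappa}\le e^{1+K\kappa}<4\qquad\text{for }|x|\le2R/\varepsilon. \tag{17}
$$
Estimate (14) holds for this $\kappa$ too. As $\phi\le Q$, we may replace $Q^{-\kappa}$ in it by $\phi^{-\kappa}$.

**The magnetic error.** Since $g$ is radial, $H_0\partial_\theta\phi=-(\partial_\theta W)\phi$. From $\partial_\theta|z+\varepsilon x|^2=2\varepsilon z\cdot x^\perp$ and (14), we get
$$
|H_0\partial_\theta\phi|\le C\Omega^2\varepsilon^2(1+\varepsilon|x|)^3\phi\le C\Omega^2\varepsilon R^4\,\kappa\,\phi^{1-\kappa}.
$$
By concavity, as in Lemma 3, $H_0(\phi^{1-\kappa})\ge\kappa\phi^{1-\kappa}$. Moreover, $\phi$ and $\Delta\phi$ decay exponentially, so $\partial_\theta\phi\to0$ at infinity by interior gradient estimates. The maximum principle now gives
$$
|\partial_\theta\phi|\le C\Omega^2\varepsilon R^4\phi^{1-\kappa}.
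$$
Combining this with (2), (14) and (15), we obtain
$$
|H\phi-H_0\phi|\le b^2|x|^2\phi+2b|\partial_\theta\phi|
\le C\Omega^2\varepsilon^2R^2\,(1+\Omega\varepsilon R^2)\,\phi^{1-\kappa}
\le Cc^3\,\kappa\,\phi^{1-\kappa}.
$$
Fix $c$ so that $Cc^3\le\gamma$. Together with (16), this verifies (5). Lemma 3 and (17) show that $v\ne0$ on $|x|\le2R/\varepsilon$. ∎
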